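# An elementary proof that IP-sets of occurrences in uniformly recurrent words are central

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucci, Puzynina and Zamboni proved that the set of occurrences of a factor in a uniformly recurrent word is an IP-set if and only if it is central. We give a short, self-contained proof. Its core is one diagonal argument followed by two greedy choices. It uses no ultrafilters, compact semigroups, Zorn's lemma or Ramsey theorem. We also give short proofs of the other four theorems in their introduction.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. Infinite words $x=x_0x_1\cdots$ are over a finite alphabet and form a compact metric space, on which $T$ denotes the shift. For a nonempty finite word $v$, let $x|_v$ be the set of positions at which $v$ occurs in $x$. The word $x$ is *uniformly recurrent* if each of its factors occurs with bounded gaps.

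For a sequence $s=(s_1,s_2,\dots)$ of positive integers, $\mathrm{FS}(s)$ is the set of sums $\sum_{i\in F}s_i$ with $F$ finite and nonempty. An *IP-set* is a set containing $\mathrm{FS}(s)$ for some infinite sequence $s$. Requiring $s$ to be increasing gives the same notion, since consecutive terms can be grouped.

We use Furstenberg's definition of central sets [7], which is Definition 1.2 of [5]. A set is *central* if it equals $\{n:T^nx\in U\}$, where

- $T$ is a continuous self-map of a compact metric space $(X,d)$;
- $U$ is a neighbourhood of a *uniformly recurrent* point $y$, that is, a point which returns to each of its neighbourhoods with bounded gaps;
- $x$ and $y$ are *proximal*, that is, $\inf_n d(T^nx,T^ny)=0$.

A set is IP\* if it meets every IP-set, and central\* if it meets every central set.

The main general theorem of [5] is the following.

> **Theorem 1** (Bucci–Puzynina–Zamboni). Let $\omega$ be a uniformly recurrent word. Then $\omega|_u$ is an IP-set if and only if it is central.

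### Previous proofs

Every central set is an IP-set, by a short argument of Furstenberg. The difficulty is the converse, where a word proximal to $\omega$ must be produced from a set of finite sums. I know two routes to such a word.

1. **Idempotents.** The proof in [5] places $\omega|_u$ in an idempotent ultrafilter [9, Theorem 5.12] and takes the limit of $T^n\omega$ along it. It then passes to a minimal idempotent [9, Theorem 19.26] and uses the Bergelson–Hindman characterization of central sets [3]. With Furstenberg's definition these last two steps can be omitted, and this gives the shortest earlier proof I know. It still requires constructing a compact semigroup in $\beta\mathbb N$ or $X^X$ and applying the Ellis–Numakura idempotent lemma, normally proved with Zorn's lemma. The versions without Zorn's lemma use the ultrafilter theorem [6] or transfinite induction [12].

2. **IP-limits.** Following Furstenberg and Weiss ([8], [7, Chapter 8]; see also [4]), one applies Hindman's finite sums theorem infinitely many times and diagonalizes. This requires a proof of Hindman's theorem first. The short combinatorial proofs are those of Baumgartner [2] and Towsner [13]. See [10] for a recent account.

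### What is new

We diagonalize as in the second route, but replace each use of Hindman's theorem by a trivial dichotomy: a given set can be avoided, or it cannot. Two greedy choices then finish the proof. Thus neither Hindman's theorem nor the semigroup machinery is needed, and **the proof of Theorem 1 in Section 2 quotes only the compactness of the space of words.** Hindman's theorem itself follows as a by-product.

The new contribution is the proof of Lemma A below; its statement also follows from either route above. Several ingredients have precedents:

- Property $(*)$ in the proof is Baumgartner's notion of largeness [2].
- Pairing consecutive terms is a device from [2, 13].
- Steps 2 and 3 correspond to the two halves of the Ellis–Numakura argument. Towsner [12] observed a similar correspondence for Baumgartner's proof.

The saving comes from obtaining largeness in advance for all prefixes of one word, after which the sequence never has to be refined again. The simplification is in the argument; no new bound in reverse mathematics is claimed.

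Sections 3 and 4 prove Theorems 2–5 of [5] in full, with the same numbering.

## 2. Proof of Theorem 1

A *condensation* of a sequence $s$ is a sequence $t$ with $t_j=\sum_{i\in F_j}s_i$, where the blocks $F_1,F_2,\dots$ are finite and nonempty and $\max F_j<\min F_{j+1}$. In this case $\mathrm{FS}(t)\subseteq\mathrm{FS}(s)$. Subsequences are condensations, and a condensation of a condensation is a condensation.

> **Lemma A.** For every infinite word $x$ and every sequence $s$ of positive integers, there is an infinite word $y$ such that
> $$\mathrm{FS}(s)\cap x|_v\cap y|_v\neq\varnothing\qquad\text{for every prefix } v \text{ of } y.$$

**Proof.** *Step 1: avoid whatever can be avoided.* List the nonempty finite words as $v_1,v_2,\dots$. We modify $s$ in stages $j=1,2,\dots$. At stage $j$, consider the tail of the current sequence that starts at its $j$th term. If this tail has a condensation none of whose finite sums lies in $x|_{v_j}$, replace the tail by such a condensation. Otherwise do nothing.

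After stage $j$, the $j$th term and the block defining it never change. So the stages converge to a condensation $t$ of $s$, and $(t_j,t_{j+1},\dots)$ is a condensation of the tail left by stage $j$.

Let $y$ be the limit of any convergent subsequence of $(T^{t_i}x)_{i\ge1}$. We claim:

$$\text{if $v$ is a prefix of $y$ and $w$ is a condensation of $t$, then $\mathrm{FS}(w)$ meets $x|_v$.}\tag{$*$}$$

Indeed, let $v=v_j$. Infinitely many of the $t_i$ lie in $x|_v$, so no replacement was possible at stage $j$. Since $(w_j,w_{j+1},\dots)$ is a condensation of the tail considered at that stage, one of its finite sums lies in $x|_v$.

*Step 2: for every prefix $v$ of $y$ and every $k$, the set $y|_v$ meets $\mathrm{FS}(t_k,t_{k+1},\dots)$.* By the choice of $y$, we can pick a subsequence $m_1,m_2,\dots$ of $(t_k,t_{k+1},\dots)$, one term at a time, so that

$$T^{m_j}x \text{ and } y \text{ agree in their first } m_1+\dots+m_{j-1}+|v| \text{ letters.}$$

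Apply $(*)$ to the condensation $(m_1+m_2,\ m_3+m_4,\ \dots)$. It shows that $v$ occurs in $x$ at a sum of at least two of the $m_i$. Write this sum as $b+m_j$ with $b\in\mathrm{FS}(m_1,\dots,m_{j-1})$. Then $v$ occurs at position $b$ in $T^{m_j}x$, and hence at position $b$ in $y$.

*Step 3: a common occurrence.* Fix a prefix $v$ of $y$. Applying Step 2 to longer and longer prefixes, we can pick a condensation $n=(n_1,n_2,\dots)$ of $t$, one term at a time, so that

$$T^{n_j}y \text{ and } y \text{ agree in their first } n_1+\dots+n_{j-1}+|v| \text{ letters.}$$

Thus if $b\in y|_v$ and $b\le n_1+\dots+n_{j-1}$, then $b+n_j\in y|_v$. Starting from $0\in y|_v$, induction gives $\mathrm{FS}(n)\subseteq y|_v$. By $(*)$, the set $\mathrm{FS}(n)\subseteq\mathrm{FS}(s)$ also meets $x|_v$. ∎

**IP implies central.** Suppose $\mathrm{FS}(s)\subseteq\omega|_u$, and let $y$ be given by Lemma A with $x=\omega$.

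- The prefix of $y$ of length $|u|$ occurs in $\omega$ at a position in $\mathrm{FS}(s)$, so it equals $u$.
- Arbitrarily long words occur at the same position in $\omega$ and in $y$, so $\omega$ and $y$ are proximal.
- Every factor of $y$ is a factor of $\omega$, and each factor of $\omega$ occurs in all sufficiently long factors of $\omega$. So $y$ is uniformly recurrent.

Let $U$ be the set of words beginning with $u$. It is a neighbourhood of $y$, so $\omega|_u=\{n:T^n\omega\in U\}$ is central.

**Central implies IP.** For completeness we include Furstenberg's argument [7, Proposition 8.10]. Let $x,y,U$ be as in the definition of a central set. We first show that

$$\text{for every neighbourhood $V$ of $y$ there is $n\ge1$ with } T^nx,\ T^ny\in V. \tag{$**$}$$

Let $V$ contain the ball of radius $2\varepsilon$ about $y$. Choose $L$ so that any $L$ consecutive times include an $n$ with $d(T^ny,y)<\varepsilon$. By proximality and uniform continuity, there is $m$ with $d(T^nx,T^ny)<\varepsilon$ for all $m<n\le m+L$. One of these $n$ satisfies $(**)$.

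Now let $V_1$ be the interior of $U$. Given an open neighbourhood $V_j$ of $y$, choose $n_j$ for it by $(**)$ and put $V_{j+1}=V_j\cap T^{-n_j}V_j$. This is again an open neighbourhood of $y$. The sets $V_j$ decrease, $T^{n_j}x\in V_j$, and $T^{n_j}V_{j+1}\subseteq V_j$. Hence for $j_1<\dots<j_k$,
$$T^{n_{j_1}}\cdots T^{n_{j_k}}x\in V_{j_1}\subseteq U .$$
So $\{n:T^nx\in U\}$ is an IP-set. This proves Theorem 1. ∎

**Remark.** Regard a finite colouring of $\mathbb N$ as a word $x$. Lemma A gives a word $y$ satisfying $(**)$, and the last paragraph then shows that the colour class $x|_{y_0}$ is an IP-set. This is Hindman's theorem.

## 3. Sturmian words

As in [5], we use the classical Morse–Hedlund description of Sturmian words [11, Chapter 2]. For irrational $\alpha\in(0,1)$ and $\rho\in\mathbb R/\mathbb Z$, define binary words $c^+_\rho$ and $c^-_\rho$ by
$$c^+_\rho(n)=1\iff \rho+n\alpha\in[-\alpha,0),\qquad c^-_\rho(n)=1\iff \rho+n\alpha\in(-\alpha,0],$$
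with intervals read modulo $1$. Every Sturmian word $\omega$ has this form. Its orbit closure $\Omega$ consists of all the words $c^\pm_\rho$ with the same $\alpha$. The *characteristic word* is $\tilde\omega=c^+_\alpha=c^-_\alpha$. The word $\omega$ is *singular* if $T^n\omega=\tilde\omega$ for some $n\geq1$. Sturmian words are uniformly recurrent.

> **Theorem 2.** If $\omega$ is a nonsingular Sturmian word, then $\omega|_u$ is an IP-set (equivalently, central) if and only if $u$ is a prefix of $\omega$. Moreover, for every factor $v$ and every $n\in\omega|_v$, the set $\omega|_v-n$ is IP\* and central\*.

> **Theorem 3.** Suppose $T^{n_0}\omega=\tilde\omega$ with $n_0\ge1$, and let $\omega'$ be the other word of $\Omega$ with $T^{n_0}\omega'=\tilde\omega$. Then $\omega|_u$ is an IP-set (equivalently, central) if and only if $u$ is a prefix of $\omega$ or of $\omega'$.

Here $A-n=\{m\in\mathbb N:m+n\in A\}$. The proof in [5] classifies the proximal pairs in $\Omega$ and computes the action of idempotent ultrafilters. Two well-known facts about irrational rotations suffice instead.

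**Proof of both theorems.** Let $\omega$ be $c^+_\rho$ or $c^-_\rho$. For small $\varepsilon>0$ put
$$B^\pm=\{n\ge1:\ \pm n\alpha\in(0,\varepsilon)\bmod 1\}.$$

- Each of $B^+$ and $B^-$ is an IP-set: choose $s_j$ with $\pm s_j\alpha\in(0,2^{-j}\varepsilon)$ modulo $1$.
- Their union is IP\*. Given $s$, two of the points $(s_1+\dots+s_k)\alpha$ are within $\varepsilon$ of each other modulo $1$. The difference of the two partial sums lies in $\mathrm{FS}(s)\cap(B^+\cup B^-)$.

Fix $u$. The word $T^n\omega$ codes the point $\rho+n\alpha$. So if $\varepsilon$ is small enough, its first $|u|$ letters are those of $c^+_\rho$ for $n\in B^+$, and those of $c^-_\rho$ for $n\in B^-$. Therefore:

> $\omega|_u$ is an IP-set if and only if $u$ is a prefix of $c^+_\rho$ or of $c^-_\rho$. It is IP\* if $u$ is a prefix of both.

It remains to identify these two words. Distinct points $\rho,\rho'$ have distinct codings, because the open arcs $(-\alpha,0)-\rho$ and $(0,1-\alpha)-\rho'$ intersect and the points $n\alpha$ are dense. Hence $T^{n_0}\omega=\tilde\omega$ if and only if $\rho+(n_0-1)\alpha=0$. On the other hand, $c^+_\rho\ne c^-_\rho$ exactly when the forward orbit of $\rho$ meets $\{-\alpha,0\}$, or equivalently meets $0$.

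Thus $c^+_\rho=c^-_\rho=\omega$ in the nonsingular case, and $\{c^+_\rho,c^-_\rho\}=\{\omega,\omega'\}$ in the singular case. Together with Theorem 1, this proves both characterizations.

Finally, if $\omega$ is nonsingular and $n\in\omega|_v$, then $T^n\omega$ is nonsingular and begins with $v$. So $\omega|_v-n=(T^n\omega)|_v$ is IP\*. It is central\* because central sets are IP-sets. ∎

## 4. The two partition theorems

> **Theorem 4.** For all $r,N\ge1$ there is a partition $\mathbb N=A_1\cup\dots\cup A_r$ such that every $A_i-n$ is central when $0\le n\le N$, while for each $n>N$ exactly one of $A_1-n,\dots,A_r-n$ is central.

The proof in [5] uses generalized Thue–Morse words and a finiteness theorem for the maximal equicontinuous factor of a Pisot substitution [1]. We use a different word, for which everything can be checked directly.

**Proof.** Put $M=N+1$. Let $\nu(q)$ be the exponent of $2$ in $q\geq 1$, and set $\nu(0)=0$. Define a word over $\mathbb Z/r\mathbb Z$ by
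$$\omega_m=\nu(\lfloor m/M\rfloor)\bmod r,$$
and let $A_i=\omega|_i$. For every $k$, the prefix of length $2^{rk}M$ recurs at all odd multiples of $2^{rk}M$. So $\omega$ and its shifts are uniformly recurrent. By Theorem 1, it suffices to decide which of the sets $A_i-n=(T^n\omega)|_i$ are IP-sets.

If $n\le N$, then $A_i-n$ contains all finite sums of the sequence $(2^{rj+i}M)_{j\ge1}$.

If $n>N$, put $q=\lfloor n/M\rfloor\ge1$ and $D=2qM$. Since $\nu(q+2qk)=\nu(q)$, we have $D\mathbb N\subseteq A_i-n$ for $i=\omega_n$. The set $D\mathbb N$ is an IP-set. It is also IP\*, because two partial sums of any sequence are congruent modulo $D$. So $A_i-n$ is an IP-set for this $i$ and for no other. ∎

> **Theorem 5.** For every $r\ge1$ there is a partition $\mathbb N=A_1\cup\dots\cup A_r$ such that $A_i-n$ is central for all $i$ and all $n\ge0$.

The proof in [5] uses weakly mixing substitutions. The statement already follows from the well-known fact that sets containing arbitrarily long intervals are central.

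**Proof.** Put $\omega_m=\lfloor\sqrt m\rfloor\bmod r$ and $A_i=\omega|_i$. Each $T^n\omega$ contains arbitrarily long runs of the letter $i$, so it is proximal to the uniformly recurrent word $iii\cdots$. Hence $A_i-n=(T^n\omega)|_i$ is central. ∎

**Remark.** The partition in [5] has the additional feature of coming from a uniformly recurrent word. This can also be arranged directly. Let $r\ge2$. For $m=2^{e_1}+\dots+2^{e_k}$ with $e_1<\dots<e_k$, put
$$\omega_m=e_1e_2+e_2e_3+\dots+e_{k-1}e_k \bmod r,$$
where an empty sum is $0$.

To check uniform recurrence, let $K$ be a multiple of $r$. For each $h\ge0$, choose $0\le c<r$ with $c\equiv-\omega_h$, and put
$$m=2^K+2^{K+1}+2^{K+r+c}+2^{K+2r}+h\,2^{K+3r}.$$
Then $\omega_{m+a}\equiv\omega_a+c+\omega_h\equiv\omega_a$ for all $0\le a<2^K$. So the prefix of length $2^K$ occurs with bounded gaps.

Now fix $n$ and $i$. Let $e$ be the largest binary exponent of $n$, with $e=0$ if $n=0$, and let $c\equiv i-\omega_n-e$. Choose each $s_j$ to have four binary exponents, congruent in increasing order to $1,c,0,-c$, and all larger than the exponents of $n,s_1,\dots,s_{j-1}$. If $b$ is a sum of $k\ge1$ distinct $s_j$, then
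$$\omega_{n+b}\equiv\omega_n+e+kc-(k-1)c\equiv i .$$
So $\omega|_i-n$ is an IP-set, and it is central by Theorem 1.
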